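\documentclass[oneside,reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\TR}{[0,T]\times\R^d}
\newcommand{\eps}{\varepsilon}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Markovian quadratic BSDE systems: a short proof]{A short proof of the
Xing--\v{Z}itkovi\'c theorem on Markovian quadratic BSDE systems}
\author{Claude}
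\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the uniform H\"older estimate of Xing and
\v{Z}itkovi\'c for Markovian systems of quadratic backward stochastic
differential equations (BSDE) with a Lyapunov function, and deduce existence and
uniqueness. The estimate follows from one submartingale inequality, used at two
starting points, and the Gaussian bounds for the forward diffusion. For
generators that depend on $y$, the Lyapunov hypothesis must be taken in the form
in which the original proof uses it; an explicit example shows that the theorem
fails under the printed form.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Quadratic systems of BSDE}
Let $X$ be a nondegenerate diffusion in $\R^d$ with dispersion matrix $\sigma$,
driven by a Brownian motion $W$. This paper concerns the system
\begin{equation}\label{eq:bsde}
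 dY_t=-f(t,X_t,Y_t,Z_t)\,dt+Z_t\,\sigma(t,X_t)\,dW_t,\qquad Y_T=g(X_T),
\end{equation}
where $Y$ takes values in $\R^N$ and $f$ grows quadratically in $Z$. Lipschitz
generators were treated in \cite{PP90} and scalar quadratic ones in
\cite{Kob00}. Quadratic systems may have no solution \cite{FdR11}, so positive
results require either small data \cite{Tev08} or some structure; see, e.g.,
\cite{HT16,HR19}.

Xing and \v{Z}itkovi\'c \cite{XZ18} identified a very general structural
condition, the existence of a Lyapunov function. Their main theorem turns local
bounds on the function $v$ in $Y=v(\cdot,X)$ into local H\"older bounds, from
which existence and uniqueness follow. The proof builds on
\cite{Wid71,Str81,BF02}. It identifies $Z$ with the weak gradient of $v$, proves a
weighted Caccioppoli inequality, combines it with a weighted Poincar\'e
inequality and a lemma of Struwe on spatial averages, fills the hole, and
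concludes by Campanato's theorem. Jackson \cite{Jac22} later found a
probabilistic proof for generators with the triangular structure of Bensoussan
and Frehse. It uses the Krylov--Safonov estimates and BMO martingales and allows
rougher $\sigma$, but it proceeds by induction on the components and does not
cover a general Lyapunov function.

\subsection{Our contributions -- the proof}
We work with the values of $v$ only. The Lyapunov function yields a function
$H(y)$, comparable to $|y|^2$, such that, up to a small error,
\begin{equation}\label{eq:intro}
 H\big(v(t,x)-e\big)+\EE^{t,x}|Y_\tau-v(t,x)|^2\le \EE^{t,x}H(Y_\tau-e)
\end{equation}
for every constant $e$ in the range of $v$. Take $e=v(t_0,x_0)$, and suppose that
$H(v-e)$ comes close to its supremum over a large cylinder at a point $(t,x)$ of
a much smaller one, both based at $(t_0,x_0)$. Then \eqref{eq:intro} forces
$Y_\tau$ to concentrate near $v(t,x)$. By the Gaussian bounds, the same is true
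when $X$ starts from $(t_0,x_0)$. A second use of \eqref{eq:intro}, with the two
points exchanged, shows that $v(t_0,x_0)$ is near $v(t,x)$. So the supremum must
drop by a fixed factor between the two cylinders, and this is H\"older
continuity. No derivative of $v$, Poincar\'e inequality, Campanato space or
Harnack inequality appears, all $d\ge1$ are treated together, and $v$ need not be
known to be continuous. The only outside result used for the estimate is the
Gaussian bound \eqref{eq:gauss}, which \cite{XZ18} uses too.

Several ideas come from the theory of harmonic maps. Paying for energy with the
decrease of the supremum of a subsolution is the telescoping argument of
Giaquinta and Hildebrandt \cite{GH82}; see also \cite[Section 4]{JXY12}.
Caffarelli \cite{Caf82} obtained regularity for systems from scalar subsolutions
with a movable centre. Kendall \cite{Ken90} and Picard \cite{Pic00} derived
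continuity of harmonic maps from convex functions of martingales, and
\eqref{eq:intro} is an analogue of the variance inequality in spaces of
nonpositive curvature \cite{Stu02}. The final absorption of a term is Widman's
device \cite{Wid71}. What we add is the two-point use of \eqref{eq:intro}, which
takes the place of the gradient estimates.

\subsection{Our contributions -- the hypothesis}
The proof of \cite[Lemma 4.1]{XZ18} applies the Lyapunov inequality to $h(Y-e)$,
with $e$ constant, while the generator is evaluated at $Y$. When $f$ does not
depend on $y$, this is justified by the hypothesis printed there. In general it is
not, and we show that \cite[Theorems 2.5 and 2.8]{XZ18} are false as printed for
$y$-dependent generators. We therefore assume exactly the inequality that the
original proof uses, and prove both theorems with no further restriction. A
related point about uniqueness is recorded in Remark \ref{rem:unique}.

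\subsection{Structure of the paper}
The results are stated in section \ref{sec:main} and the counterexample in
section \ref{sec:example}. Section \ref{sec:proof} proves the H\"older estimate,
and section \ref{sec:more} contains the remaining proofs.

\subsection{Notation and conventions}
We write $|\cdot|$ for the Euclidean and Frobenius norms, $A:B$ for the Frobenius
product, and $D$, $D^2$ for spatial derivatives. The closed ball of radius $r$
around $x$ is $B_r(x)$. A point $b_0\in\R^d$ is fixed, and $B_n=B_n(b_0)$ for
$n\in\N$. The $\alpha$-H\"older seminorm of a function on $B\subseteq \R^d$, or on
$[0,T]\times B$, is $[\,\cdot\,]_{\alpha,B}$; in the second case the distance is
$\max(|t-t'|^{1/2},|x-x'|)$. The drift of an It\^o process is the integrand of
its $dt$-part.

\section{Main results}\label{sec:main}

\subsection{The setting and the key concepts}

\subsubsection{The forward diffusion}
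Let $W$ be a $d$-dimensional Brownian motion with its augmented filtration, and
\[
 dX_t=b(t,X_t)\,dt+\sigma(t,X_t)\,dW_t .
\]
The coefficients are Borel and $L$-Lipschitz in $x$, the vector $b$ is bounded,
and the $d\times d$ matrix $\sigma$ satisfies
$\Lambda^{-1}|z|^2\le|z\sigma|^2\le\Lambda|z|^2$ for all row vectors $z$. We set
$a=\sigma\sigma^\top$ and write $\PP^{t,x}$, $\EE^{t,x}$ when $X$ starts from $x$
at time $t$.

The process $X$ is strong Markov and has transition densities $p$. For some
$C=C(d,T,\Lambda,L,\|b\|_\infty)$ and all $0\le t<s\le T$, they satisfy
\begin{equation}\label{eq:gauss}
 \frac{1}{C(s-t)^{d/2}}\,e^{-C\frac{|x'-x|^2}{s-t}}\le p(t,x;s,x')\le
 \frac{C}{(s-t)^{d/2}}\,e^{-\frac{|x'-x|^2}{C(s-t)}} .
\end{equation}
These are Aronson's bounds \cite{Aro67}; see \cite[Theorem 1.2(i)]{MPZ21} for
coefficients that are only measurable in time.

\subsubsection{Markovian solutions}
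Generators $f:\TR\times\R^N\times\R^{N\times d}\to\R^N$ and terminal conditions
$g:\R^d\to\R^N$ are always Borel.

\begin{definition}[Markovian solution]
A pair of Borel maps $v:\TR\to\R^N$, $w:\TR\to\R^{N\times d}$ is a
\textbf{Markovian solution} with data $(f,g)$ if the following holds for every
starting point $(t,x)$. With $Y=v(\cdot,X)$ and $Z=w(\cdot,X)$, almost surely, $Y$
is continuous, $\int_t^T(|Z_u|^2+|f(u,X_u,Y_u,Z_u)|)\,du<\infty$, and
\eqref{eq:bsde} is satisfied on $[t,T]$.
\end{definition}

In particular, $v(T,\cdot)=g$.

\subsubsection{Lyapunov pairs}

\begin{definition}[Lyapunov pairs]\label{def:lyap}
Let $h\in C^2(\R^N)$ be nonnegative with $h(0)=0$, let $k\ge0$ be Borel, and let
$B\subseteq\R^d$. Consider the inequality
\begin{equation}\label{eq:lyap}
 \tfrac12D^2h(y-e):z\,a(t,x)z^\top-Dh(y-e)\,f(t,x,y,z)\ge|z|^2-k(t,x)
\end{equation}
for all $(t,x)\in[0,T]\times B$, $|y|\le c$ and $z\in\R^{N\times d}$. If it holds
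for $e=0$, then $(h,k)$ is a \textbf{$c$-Lyapunov pair} for $f$ on $B$. If it
holds for all $|e|\le c$, then $(h,k)$ is a \textbf{shifted $c$-Lyapunov pair}.
\end{definition}

\begin{remark}\label{rem:shift}
The first notion is \cite[Definition 2.3]{XZ18}, and the estimate there is
stated for $2c$-Lyapunov pairs. The second is the one used in its proof.
\begin{enumerate}
\item If $f$ does not depend on $y$, every $2c$-Lyapunov pair is a shifted
$c$-Lyapunov pair.
\item The same is true of the pairs built in \cite[Proposition 2.11]{XZ18} under
the Bensoussan--Frehse condition. Indeed, that condition and those pairs are
unchanged when $f(t,x,y,z)$ is replaced by $f(t,x,y+e,z)$.
\item In the application to martingales on manifolds \cite[Section 3.2]{XZ18}, the
generator depends on $y$ and only the unshifted inequality is checked. We make no
claim about that application.
\end{enumerate}
\end{remark}

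\subsection{The uniform estimate}

\begin{theorem}[Uniform estimate]\label{thm:main}
For $m\in\N$, let $(v^m,w^m)$ be a Markovian solution with data $(f^m,g^m)$.
Suppose that for each $n\in\N$ there are constants $\alpha_n\in(0,1]$,
$q_n>1+d/2$, $c_n,M_n,\ell_n\ge0$, a function $h_n$, and functions $k^m_n$ with
$\|k^m_n\|_{L^{q_n}([0,T]\times B_n)}\le\ell_n$, such that, for all $m$,
\begin{enumerate}
\item (Terminal condition) $[g^m]_{\alpha_n,B_n}\le\ell_n$;
\item (Local bound) $|v^m|\le c_n$ on $[0,T]\times B_n$;
\item (Quadratic growth) $|f^m(t,x,y,z)|\le M_n(|z|^2+k^m_n(t,x))$ whenever
$x\in B_n$ and $|y|\le c_n$;
\item (Lyapunov pair) $(h_n,k^m_n)$ is a shifted $c_n$-Lyapunov pair for $f^m$ on
$B_n$.
\end{enumerate}
Then, for each $n$, there are $\beta_n\in(0,1]$ and $C_n<\infty$ such that
\[
 [v^m]_{\beta_n,B_n}\le C_n\qquad\text{for all }m.
\]
They depend only on $d,N,T,\Lambda,L,\|b\|_\infty$ and on
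$\alpha_{n+1},q_{n+1},c_{n+1},M_{n+1},\ell_{n+1},h_{n+1}$.
\end{theorem}

This is \cite[Theorem 2.5]{XZ18}, with (4) corrected and without the assumption
that $v^m$ is continuous. The passage from $n$ to $n+1$ reflects the interior
nature of the estimate and occurs in \cite[Corollary 4.17]{XZ18} as well.

\subsection{Existence and uniqueness}

\begin{theorem}[Existence]\label{thm:exist}
In the setting of Theorem \ref{thm:main}, suppose that $g^m\to g$ pointwise and
that $f^m(t,x,y^m,z^m)\to f(t,x,y,z)$ for all $(t,x)$ whenever
$(y^m,z^m)\to(y,z)$. Then there is a Markovian solution $(v,w)$ with data $(f,g)$
such that $v$ is the locally uniform limit of a subsequence of $\{v^m\}$,
$[v]_{\beta_n,B_n}\le C_n$ for all $n$, and $w$ is the weak spatial Jacobian of
$v$ on $(0,T)\times\R^d$.
\end{theorem}

For uniqueness, two solutions are identified if $v=v'$ everywhere and $w=w'$
almost everywhere.

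\begin{theorem}[Uniqueness]\label{thm:unique}
Let $(h,k)$ be a $c$-Lyapunov pair for $f$ on $\R^d$, with $k$ bounded. Suppose
that, for $|y|,|y'|\le c$ and with $\Theta=1+|z|^2+|z'|^2$,
\begin{align*}
 |f(t,x,y,z)|&\le M(1+|z|^2),\\
 |f(t,x,y,z)-f(t,x,y',z')|&\le M\big(\Theta\,|y-y'|+\Theta^{1/2}|z-z'|\big).
\end{align*}
\begin{enumerate}
\item There is at most one Markovian solution with data $(f,g)$ such that
$|v|\le c$ and $v$ is uniformly continuous.
\item If $(h,k)$ is a shifted $c$-Lyapunov pair and
$\sup_{x_0}[g]_{\alpha,B_1(x_0)}<\infty$ for some $\alpha\in(0,1]$, then there is
at most one Markovian solution with $|v|\le c$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:unique}
In \cite[Theorem 2.9]{XZ18}, $f$ is independent of $y$ and uniqueness is asserted
among continuous solutions with $|v|\le c$, given a $c$-Lyapunov pair. The proof
there invokes the uniform estimate, which requires radius $2c$. With radius $2c$,
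the assertion is contained in part (2). With radius $c$ we obtain only part (1),
and we do not know whether mere continuity suffices. Uniqueness for
$y$-dependent generators was obtained earlier in \cite{HR19}.
\end{remark}

\section{A counterexample}\label{sec:example}

The shifts in condition (4) cannot be dropped, even if the unshifted inequality
holds for all $y\in\R^N$. The proof is given in section \ref{sec:more}.

\begin{proposition}\label{pro:counter}
Let $d=3$, $N=2$, $T=1$, $b=0$ and $\sigma=I$. There are constants $\kappa,M$,
smooth generators $f^m$, and smooth, uniformly bounded functions $v^m$ such that
\begin{enumerate}
\item $(v^m,Dv^m)$ is a Markovian solution with data $(f^m,g^m)$, and $\{g^m\}$ is
bounded in $C^1(\R^3)$;
\item $|f^m(t,x,y,z)|\le M(|z|^2+\kappa)$ everywhere;
\item $(2|y|^2,\kappa)$ is a $c$-Lyapunov pair for $f^m$ on $\R^3$, for all $c$ and
$m$;
\item no subsequence of $\{v^m\}$ is equicontinuous at $(0,0)$.
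\end{enumerate}
After a modification at $t=0$ that preserves everything but the smoothness of
$f^m$, the data also converge in the sense of Theorem \ref{thm:exist}.
\end{proposition}

For a quadratic $h$, the unshifted inequality is an upper bound on $y\cdot f$,
known in the PDE literature as the one-sided condition. That this condition
does not ensure Liouville theorems or regularity was shown by Meier \cite{Mei79},
Ivert \cite{Ive80} and Struwe \cite{Str84}. Our example follows their pattern: it
concentrates a bounded, nonconstant entire solution at a point.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Fix $m$, $n$ and $(t_0,x_0)\in[0,T]\times B_n$. Conditions (1)--(4) with index
$n+1$ hold on $B_1(x_0)$, and we drop the indices $m$ and $n+1$. A constant is
\textbf{universal} if it depends only on the quantities listed in the theorem.
The letter $C$ denotes a universal constant, which may change from line to line.
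We set
\[
 \gamma=\min\Big(\alpha,\,1-\frac{d+2}{2q}\Big)>0,\qquad
 Q_r=[t_0,(t_0+r^2)\wedge T]\times B_r(x_0)\quad\text{for }0<r\le1 .
\]

\subsection{Three facts about the diffusion}

\begin{lemma}\label{lem:X}\
\begin{enumerate}
\item[(a)] For every Borel function $\varphi\ge0$ and $0\le t\le s\le T$,
\[
 \EE^{t,x}\int_t^s\varphi(u,X_u)\,du\le
 C\,(s-t)^{1-\frac{d+2}{2q}}\,\|\varphi\|_{L^q(\TR)} .
\]
\end{enumerate}
Now let $(t,x)\in Q_r$, $s=(t_0+2r^2)\wedge T$ and $J\ge1$.
\begin{enumerate}
\item[(b)] $\PP^{t,x}\big[\sup_{u\in[t,s]}|X_u-x_0|\ge Jr\big]\le CJ^{-2}$.
\item[(c)] If $s<T$, then $p(t_0,x_0;s,x')\le C_J\,p(t,x;s,x')$ for
$x'\in B_{Jr}(x_0)$, where $C_J\ge 1$ depends only on $J$ and universal constants.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) With $q'=q/(q-1)$, the upper bound in \eqref{eq:gauss} gives
$\int p(t,x;u,x')^{q'}dx'\le C(u-t)^{-d/(2(q-1))}$. This is integrable in $u$
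because $q>1+d/2$, and H\"older's inequality applies.

(b) The coefficients are bounded, so
$\EE^{t,x}\sup_{u\in[t,s]}|X_u-x_0|^2\le Cr^2$ by Doob's inequality.

(c) Both $s-t_0$ and $s-t$ lie in $[r^2,2r^2]$, and $|x'-x|\le(J+1)r$. By
\eqref{eq:gauss}, the first density is at most $Cr^{-d}$ and the second is at
least $C^{-1}r^{-d}e^{-C(J+1)^2}$.
\end{proof}

\subsection{A variance inequality}
Put $A=\Lambda+4cM$ and $H(y)=|y|^2+2Ah(y)$. Since $h\ge0$ is $C^2$ and $h(0)=0$,
\begin{equation}\label{eq:H}
 |y|^2\le H(y)\le C|y|^2\qquad\text{for }|y|\le2c .
\end{equation}

\begin{lemma}\label{lem:var}
Let $R\le1$, $(t,x)\in Q_R$ and $|e|\le c$. If $\tau\ge t$ is a stopping time with
$(u,X_u)\in Q_R$ for all $u\in[t,\tau]$, then
\[
 H\big(v(t,x)-e\big)+\EE^{t,x}|Y_\tau-v(t,x)|^2\le
 \EE^{t,x}H(Y_\tau-e)+CR^{2\gamma}.
\]
\end{lemma}

\begin{proof}
We apply It\^o's formula on $[t,\tau]$. For any $|e'|\le c$, the drift of
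$|Y-e'|^2$ is $|Z\sigma|^2-2(Y-e')\cdot f$, which is at most $A(|Z|^2+k)$ in
absolute value. By \eqref{eq:lyap}, the drift of $h(Y-e)$ is at least $|Z|^2-k$.
Hence the bounded process
\[
 H(Y-e)-|Y-v(t,x)|^2=2Ah(Y-e)+|Y-e|^2-|Y-v(t,x)|^2
\]
has drift at least $2A(|Z|^2-k)-2A(|Z|^2+k)=-4Ak$. By Lemma \ref{lem:X}(a),
$\EE^{t,x}\int_t^\tau k(u,X_u)\,du\le CR^{2\gamma}$. It remains to localize and
take expectations.
\end{proof}

\subsection{Decay of the oscillation}
Write $v_0=v(t_0,x_0)$ and
\[
 \omega(r)=\sup_{Q_r}H(v-v_0).
\]
By \eqref{eq:H}, $\omega(1)\le C$, and any two values of $v$ on $Q_r$ are at squared
distance at most $4\omega(r)$.

\begin{proposition}\label{pro:decay}
There are universal constants $K\ge2$, $\theta\in(0,1)$ and $C$ such that
\[
 \omega(R/K)\le\theta\,\omega(R)+CR^{2\gamma}\qquad\text{for all }R\in(0,1].
\]
\end{proposition}

\begin{proof}
Let $2\le J\le K$. They will be chosen below, and until then $C$ does not depend on
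them. Set $r=R/K$ and $s=(t_0+2r^2)\wedge T$, and let $\tau$ be the minimum of $s$
and the first time at which $|X-x_0|\ge R$. Since $2r^2\le R^2$, Lemma
\ref{lem:var} applies to $\tau$ from any starting point in $Q_r$. Fix
$(t,x)\in Q_r$. By Lemma \ref{lem:X}(b),
\begin{equation}\label{eq:exit}
 \PP^{t,x}[\tau<s]\le CK^{-2}.
\end{equation}

\textbf{Case 1: $s=T$.} Here $g(x_0)$ is a value of $v$ on $Q_R$. So
$|Y_\tau-g(x_0)|^2$ never exceeds $4\omega(R)$, and on $\{\tau=s\}$ it equals
$|g(X_T)-g(x_0)|^2\le CR^{2\gamma}$. Lemma \ref{lem:var} with $e=g(x_0)$, together
with \eqref{eq:H} and \eqref{eq:exit}, gives
\[
 |v(t,x)-g(x_0)|^2\le CK^{-2}\omega(R)+CR^{2\gamma}.
\]
This holds throughout $Q_r$, including at $(t_0,x_0)$. Hence
$\omega(r)\le\frac12\omega(R)+CR^{2\gamma}$ once $K$ is large enough.

\textbf{Case 2: $s<T$.} Let
\[
 \eta=H\big(v(t,x)-v_0\big),\qquad \xi=|Y_\tau-v(t,x)|^2\le4\omega(R).
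\]
We use Lemma \ref{lem:var} twice. Started from $(t,x)$ with $e=v_0$, it gives
\begin{equation}\label{eq:first}
 \EE^{t,x}\xi\le\omega(R)-\eta+CR^{2\gamma}.
\end{equation}
Started from $(t_0,x_0)$ with $e=v(t,x)$, and combined with \eqref{eq:H}, it gives
\begin{equation}\label{eq:second}
 \eta\le C\,H\big(v_0-v(t,x)\big)\le C\,\EE^{t_0,x_0}\xi+CR^{2\gamma}.
\end{equation}
To compare the two expectations, let
$\varphi(x')=|v(s,x')-v(t,x)|^2\,\one_{B_{Jr}(x_0)}(x')$, so that
$0\le\varphi\le4\omega(R)$. We have $\xi=\varphi(X_s)$ if $|X-x_0|<Jr$ up to time
$s$, and $\varphi(X_s)\le\xi$ if $\tau=s$. Lemma \ref{lem:X}(b), Lemma
\ref{lem:X}(c) and \eqref{eq:exit}, in this order, yield
\begin{equation}\label{eq:third}
\begin{split}
 \EE^{t_0,x_0}\xi&\le\EE^{t_0,x_0}\varphi(X_s)+CJ^{-2}\omega(R)\\
 &\le C_J\,\EE^{t,x}\varphi(X_s)+CJ^{-2}\omega(R)\\
 &\le C_J\,\EE^{t,x}\xi+C\big(J^{-2}+C_JK^{-2}\big)\omega(R).
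\end{split}
\end{equation}
Chaining \eqref{eq:second}, \eqref{eq:third} and \eqref{eq:first}, we obtain
\[
 \eta\le CC_J\big(\omega(R)-\eta\big)+C\big(J^{-2}+C_JK^{-2}\big)\omega(R)
 +CC_JR^{2\gamma}.
\]
Choose $J$, and then $K$, so large that $C(J^{-2}+C_JK^{-2})\le\frac12$ and that $K$
also works in Case 1. With $\Gamma=CC_J$, solving for $\eta$ gives
\[
 \eta\le\theta\,\omega(R)+R^{2\gamma},\qquad
 \theta=\frac{\Gamma+1/2}{\Gamma+1}\in\Big(\frac12,1\Big).
\]
Taking the supremum over $(t,x)\in Q_r$ finishes the proof.
\end{proof}

\subsection{Conclusion of the proof}
Pick $\beta\in(0,\gamma]$ with $\theta K^{2\beta}<1$. By Proposition
\ref{pro:decay}, the numbers $a_j=K^{2\beta j}\omega(K^{-j})$ satisfy
$a_{j+1}\le\theta K^{2\beta}a_j+C$, so they are bounded by a universal constant.
Since $\omega$ is nondecreasing, it follows that
\begin{equation}\label{eq:holder}
 |v-v(t_0,x_0)|\le Cr^\beta\quad\text{on }Q_r,\qquad 0<r\le1 .
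\end{equation}
Given two points of $[0,T]\times B_n$ at distance $r\le1$, apply \eqref{eq:holder}
with the earlier one as $(t_0,x_0)$. For $r>1$, use $|v|\le c$. This proves
Theorem \ref{thm:main}. \qed

\section{Additional proofs}\label{sec:more}

\subsection{Preliminaries}
We need two consequences of It\^o's formula and localization. First, suppose that
$(h,k)$ is a $c$-Lyapunov pair on $B$, and that $X\in B$ and $|Y|\le c$ on
$[t,\tau]$. Then
\begin{equation}\label{eq:energy}
 \EE^{t,x}\int_t^\tau|Z_u|^2\,du\le
 \EE^{t,x}\Big[h(Y_\tau)-h(Y_t)+\int_t^\tau k(u,X_u)\,du\Big].
\end{equation}
Second, suppose that $U$ is bounded and $dU=-\Phi\,du+\Psi\sigma\,dW$ on $[t,\tau]$,
with $U_t$ deterministic. Then
\begin{equation}\label{eq:stab}
 |U_t|^2+\Lambda^{-1}\,\EE^{t,x}\int_t^\tau|\Psi_u|^2\,du\le
 \EE^{t,x}\Big[|U_\tau|^2+2\int_t^\tau(U_u\cdot\Phi_u)^+\,du\Big].
\end{equation}
Let $\tau_n$ be the minimum of $T$ and the first time at which $|X-b_0|\ge n$.

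\begin{lemma}\label{lem:killed}
For every compact $\sK\subset(0,T]\times\R^d$ there is a constant $C_\sK$ such
that, for all large $n$ and all Borel $\varphi\ge0$,
\[
 \iint_\sK\varphi\le C_\sK\,\EE^{0,b_0}\int_0^{\tau_n}\varphi(u,X_u)\,du .
\]
\end{lemma}

\begin{proof}
We may assume that $\varphi$ is bounded and vanishes off $\sK$. By
\eqref{eq:gauss}, $p(0,b_0;\cdot,\cdot)\ge2\delta$ on $\sK$ for some $\delta>0$. For
large $n$, it also gives $p(t,x;s,x')\le\delta$ whenever $|x-b_0|=n$,
$(s,x')\in\sK$ and $t<s$. Thus $\EE^{0,b_0}\int_0^T\varphi\ge2\delta\iint\varphi$,
while $\EE^{0,b_0}\int_{\tau_n}^T\varphi\le\delta\iint\varphi$ by the strong Markov
property. Subtract.
\end{proof}

\subsection{Proof of Theorem \ref{thm:exist}}
The passage to the limit follows \cite[Section 5.1]{XZ18}. By Theorem
\ref{thm:main} and the Arzel\`a--Ascoli theorem, we may pass to a subsequence along
which $v^m\to v$ locally uniformly. The limit inherits the H\"older bounds, and
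$v(T,\cdot)=g$.

\subsubsection{Construction of $w$}
Fix $(t,x)$ and $n>|x-b_0|$, and let $\mu$ be the measure $du\otimes\PP^{t,x}$
restricted to $\{t\le u\le\tau_n\}$. Write $Y^m=v^m(\cdot,X)$, $Z^m=w^m(\cdot,X)$
and $F^m=f^m(\cdot,X,Y^m,Z^m)$. Choose $\rho>1$ with $q_n/\rho>1+d/2$. Lemma
\ref{lem:X}(a), with exponent $q_n/\rho$, shows that $\{k^m_n(\cdot,X)\}$ is bounded
in $L^\rho(\mu)$. By \eqref{eq:energy} and condition (3), $\{Z^m\}$ is bounded in
$L^2(\mu)$ and $\{F^m\}$ in $L^1(\mu)$. With $\eps_{ml}=\sup_{[0,T]\times
B_n}|v^m-v^l|$, inequality \eqref{eq:stab} for $U=Y^m-Y^l$ gives
\[
 \Lambda^{-1}\|Z^m-Z^l\|_{L^2(\mu)}^2\le
 \eps_{ml}^2+2\eps_{ml}\|F^m-F^l\|_{L^1(\mu)}\longrightarrow0 .
\]
Taking $(t,x)=(0,b_0)$ and using Lemma \ref{lem:killed}, we see that $\{w^m\}$ is
Cauchy in $L^2_{loc}((0,T]\times\R^d)$. Along a further subsequence, it converges
almost everywhere to a Borel function $w$.

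\subsubsection{The equation}
Return to an arbitrary $(t,x)$, and set $Y=v(\cdot,X)$, $Z=w(\cdot,X)$ and
$F=f(\cdot,X,Y,Z)$. Since $X$ has densities, $Z^m\to Z$ $\mu$-a.e., and therefore in
$L^2(\mu)$. By assumption, $F^m\to F$ $\mu$-a.e. The bound
$|F^m|\le M_n(|Z^m|^2+k^m_n(\cdot,X))$ makes $\{F^m\}$ uniformly integrable, so
$F^m\to F$ in $L^1(\mu)$. We can now let $m\to\infty$ in the equation for $Y^m$,
which gives
\[
 Y_{s\wedge\tau_n}=v(t,x)-\int_t^{s\wedge\tau_n}F_u\,du
 +\int_t^{s\wedge\tau_n}Z_u\sigma(u,X_u)\,dW_u,\qquad s\in[t,T].
\]
Almost surely, $\tau_n=T$ for large $n$. Hence $(v,w)$ is a Markovian solution.

\subsubsection{The weak Jacobian}
As in \cite[Lemma 4.4]{XZ18}, we regularize $v$ along the diffusion; using the
resolvent shortens the argument. We need one fact from linear theory. Let
$\sL=\partial_t+b\cdot D+\frac12a:D^2$, $\lambda>0$, $d+2<\rho<\infty$ and
$\varphi\in L^\rho(\TR)$. Then the equation $\lambda\psi-\sL\psi=\varphi$,
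$\psi(T,\cdot)=0$, has a solution with $\psi,\partial_t\psi,D\psi,D^2\psi\in L^\rho$
\cite{Kry07}. This solution is bounded and continuous, as is $D\psi$, and It\^o's
formula holds for $\psi(\cdot,X)$ \cite[Section 2.10]{Kry80}.

Let $T'<T$, let $\sK\subset(0,T']\times\R^d$ be compact, and take $n$ as in Lemma
\ref{lem:killed} with $\sK\subset[0,T]\times B_n$. Let $\tilde v$ be continuous,
compactly supported in $\TR$, and equal to $v$ on $[0,T]\times B_n$. Solve
$\lambda v^\lambda-\sL v^\lambda=\lambda\tilde v$, $v^\lambda(T,\cdot)=0$,
componentwise. By It\^o's formula,
\[
 v^\lambda(t,x)=\EE^{t,x}\int_t^T\lambda e^{-\lambda(u-t)}\tilde v(u,X_u)\,du .
\]
Since $\tilde v$ is uniformly continuous and $b,\sigma$ are bounded,
$\eps_\lambda=\sup_{[0,T']\times\R^d}|v^\lambda-\tilde v|$ tends to $0$ as
$\lambda\to\infty$. On $[0,\tau_n\wedge T']$, the process
$U=(v^\lambda-v)(\cdot,X)$ satisfies
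\[
 dU=(\lambda U+F)\,du+(Dv^\lambda-w)(u,X_u)\,\sigma\,dW .
\]
Here $\Phi=-\lambda U-F$, so $U\cdot\Phi\le\eps_\lambda|F|$, and \eqref{eq:stab} gives
\[
 \Lambda^{-1}\,\EE^{0,b_0}\int_0^{\tau_n\wedge T'}|Dv^\lambda-w|^2(u,X_u)\,du\le
 \eps_\lambda^2+2\eps_\lambda\,\EE^{0,b_0}\int_0^{\tau_n}|F_u|\,du\longrightarrow0 .
\]
By Lemma \ref{lem:killed}, $Dv^\lambda\to w$ in $L^2(\sK)$, while $v^\lambda\to v$
uniformly on $\sK$. As $\sK$ and $T'$ are arbitrary, $w=Dv$ weakly. \qed

\subsection{Proof of Theorem \ref{thm:unique}}
(1) As in \cite{XZ18}, we show that the energy is small on short intervals. We then
apply the contraction estimate of \cite{Tev08} directly. Let $(v,w)$ and $(v',w')$
be two such solutions, let $\Theta_u=1+|Z_u|^2+|Z'_u|^2$, and set
\[
 \mathcal E(\delta)=\sup_{(t,x)}\ \EE^{t,x}\int_t^{(t+\delta)\wedge T}\Theta_u\,du .
\]
The functions $h(v)$ and $h(v')$ are bounded and uniformly continuous, and $k$, $b$,
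$\sigma$ are bounded. So \eqref{eq:energy} shows that $\mathcal E$ is finite and that
$\mathcal E(\delta)\to0$ as $\delta\to0$. Fix $\delta>0$ with
$(2M+\Lambda M^2)\mathcal E(\delta)\le\frac12$.

Suppose that $v(s,\cdot)=v'(s,\cdot)$, and let $\eps$ be the supremum of $|v-v'|$
over $S=[(s-\delta)^+,s]\times\R^d$. Start $X$ from $(t,x)\in S$, and let $U=Y-Y'$,
$\Psi=Z-Z'$, with $\Phi$ the difference of the generators. On $[t,s]$,
\[
 2\,U\cdot\Phi\le2M\eps^2\Theta+2M\eps\,\Theta^{1/2}|\Psi|
 \le(2M+\Lambda M^2)\,\eps^2\Theta+\Lambda^{-1}|\Psi|^2 .
\]
Since $U_s=0$, inequality \eqref{eq:stab} gives $|v(t,x)-v'(t,x)|^2\le\eps^2/2$.
Hence $\eps=0$. Starting from $s=T$, we obtain $v=v'$ in finitely many steps. Then
\eqref{eq:stab} gives $Z=Z'$, $du\otimes\PP^{0,b_0}$-a.e., and $w=w'$ a.e.\ because
$p>0$.

(2) For any solution with $|v|\le c$, the argument of section \ref{sec:proof}
applies on every ball $B_1(x_0)$, with $k+1$ in place of $k$ and $q=d+2$. Its
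constants do not depend on $x_0$. By \eqref{eq:holder}, $v$ is uniformly
continuous, and (1) applies. \qed

\subsection{Proof of Proposition \ref{pro:counter}}
In this proof, $C$ is independent of $m$.

\subsubsection{The profile}
For $\zeta\in\R^3$, let $\psi(\zeta)=-(1+|\zeta|^2)^{-1/2}$, so that
\[
 D\psi=\zeta\,(1+|\zeta|^2)^{-3/2},\qquad \Delta\psi=3(1+|\zeta|^2)^{-5/2}>0 .
\]
Pick $\varphi\in C_c^\infty(\R^3)$ with $D\varphi(0)\ne0$, and put
$V=(\lambda+\psi,\varphi)$. Since $\Delta\psi$ is bounded below by a positive
constant on the support of $\varphi$, we can fix $\lambda\ge1$ so large that
$V\cdot\Delta V\ge0$ everywhere. The matrix $DV$ never vanishes, so
$|DV|\ge C^{-1}(1+|\zeta|)^{-2}$. We also have $|\Delta V|\le C(1+|\zeta|)^{-5}$ and
$|DV(\zeta)\zeta|\le C(1+|\zeta|)^{-1}$. Therefore
\begin{equation}\label{eq:V}
 V\cdot\Delta V\ge0,\qquad|\Delta V|\le C|DV|^2,\qquad
 |DV(\zeta)\zeta|\le C|DV(\zeta)|^{1/2}.
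\end{equation}

\subsubsection{The solutions}
With $s=t+1/m$, define $v^m(t,x)=V(x/s^2)$ and $g^m=v^m(1,\cdot)$. The functions
$v^m$ are uniformly bounded, and $\{g^m\}$ is bounded in $C^1$. Moreover,
$v^m(0,0)=V(0)\ne(\lambda,0)$, whereas $v^m(0,x)=V(m^2x)\to(\lambda,0)$ for every
$x\ne0$. This proves (4). At $\zeta=x/s^2$, we have $Dv^m=s^{-2}DV$,
$\Delta v^m=s^{-4}\Delta V$ and $\partial_tv^m=-2s^{-1}DV(\zeta)\zeta$. So
\eqref{eq:V} becomes
\[
 v^m\cdot\Delta v^m\ge0,\qquad|\Delta v^m|\le C|Dv^m|^2,\qquad
 |\partial_tv^m|\le C|Dv^m|^{1/2}.
\]
Consequently, for a sufficiently large constant $\kappa\ge1$, the smooth functions
\[
 G^m=-\frac{\partial_tv^m+\frac12\Delta v^m}{\kappa+|Dv^m|^2}
 \qquad\text{satisfy}\qquad|G^m|\le C,\quad
 v^m\cdot G^m\le\frac{C|Dv^m|^{1/2}}{\kappa+|Dv^m|^2}\le\frac18 .
\]

\subsubsection{The generators}
Let $\chi:\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,\frac18]$ and to $0$ on
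$[\frac14,\infty)$, and set
\[
 f^m(t,x,y,z)=\chi\big(y\cdot G^m(t,x)\big)\,G^m(t,x)\,\big(\kappa+|z|^2\big).
\]
Then (2) holds. Also $\partial_tv^m+\frac12\Delta v^m+f^m(t,x,v^m,Dv^m)=0$, so (1)
follows from It\^o's formula. For all $y$ and $z$ we have
$y\cdot f^m\le\frac14(\kappa+|z|^2)$. With $h(y)=2|y|^2$, this gives
\[
 \tfrac12D^2h(y):zz^\top-Dh(y)f^m=2|z|^2-4\,y\cdot f^m\ge|z|^2-\kappa,
\]
which is (3). Finally, $g^m$ converges pointwise, and $f^m$ converges locally
uniformly on $\{t>0\}$. Redefining $f^m$ to be $0$ at $t=0$ does not affect
(1)--(4), and makes the data converge as in Theorem \ref{thm:exist}. \qed

\end{document}
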